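\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BX}{{\bf X}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bbn}{{\mathbb N}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\0}{{\bf 0}}
\newcommand{\eid}{\stackrel{d}{=}}
\newcommand{\binfty}{\bm{\infty}}
\newcommand{\bbeta}{{\bm{\beta}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\SaS}{S$\alpha$S}

\begin{document}

\title[Extremes of Stable Random Fields]
{Extremes of Stable Random Fields over the Full Range of Memory}
\author{Claude}
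\date{Autonomous unpublished manuscript}

\subjclass{Primary 60G60, 60G70, 60G52}
\keywords{Random field, extremal limit theorem, random sup measure,
wandering rate, long range dependence, stable law, concentration of measure}

\begin{abstract}
We determine when the extremes of the symmetric $\alpha$-stable random
field generated by $d$ aperiodic recurrent Markov chains obey a
functional limit theorem, and we find all the limits. Such theorems were
known for memory parameters in $(0,1)^d$. We show that a nondegenerate
limit exists if and only if the wandering rates of the chains are
regularly varying, which allows any parameters in $[0,1]^d$. When the
memory is the longest possible, the maxima converge to a totally skewed
$\alpha$-stable law, for every $0<\alpha<2$. If $\alpha\geq1$, this
requires a centering of a larger order than the scaling.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

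By the theorems of \citet{FT} and \citet{Gn}, the largest of many
i.i.d.\ random variables with a regularly varying tail is approximately
Fr\'echet, and needs no centering. Weak dependence typically changes only
a constant in this statement; see \citet{LLR}. Long range dependence can
change both the size of the maximum and the type of its limit. This has
been studied in most detail for stationary symmetric $\alpha$-stable
(\SaS) processes and fields, whose extremes reflect the dynamics of their
L\'evy measures; see \citet{S04} and \citet{RoyS}.

We consider the \SaS\ random field $\BX=(X_\bk,\,\bk\in\bbz^d)$ of
\citet{CS}, which is built from $d$ recurrent Markov chains. Its memory
in the $i$th direction is described by the wandering rate $w_i$ of the
$i$th chain, that is, by the truncated mean of the return time to the
origin. It is customary to assume that $w_i$ is regularly varying with
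exponent $1-\beta_i$; a larger $\beta_i$ means a longer memory. Let
$M_\bn=\max_{\0\leq\bk\leq\bn}X_\bk$. For which chains does
$$
\frac{M_\bn-a_\bn}{b_\bn},\qquad \bn\to\binfty,
$$
have a nondegenerate limit in the functional sense, and what are the
possible limits?

For $d=1$ the model goes back to \citet{RosS}. A Fr\'echet limit for
$0<\beta<1/2$ was obtained by \citet{S04}. Functional versions are due to
\citet{OS}, whose result for the partial maxima includes $\beta=0$, and
to \citet{LS}. \citet{SW} covered $0<\beta<1$, under a local bound on the
law of the return time, and found non-Fr\'echet limits for $\beta>1/2$.
They also observed that for $\alpha<1$ the marginal laws of their limits
approach a totally skewed stable law as $\beta\uparrow1$. Building on
that work, \citet{CS} treated random fields with
$\bbeta=(\beta_1,\ldots,\beta_d)\in(0,1)^d$. Later papers deal with
lighter tails \citep{CS22,C25} and with sums and maxima jointly
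\citep{BT}, again for $0<\beta<1$.

In this paper we answer the question above for the entire model. We
prove a functional extremal theorem for all $0<\alpha<2$ and all
$\bbeta\in[0,1]^d$, with no local assumption on the return times and no
relation among the components of $\bn$ (Theorem \ref{t:main}). We also
prove that regular variation of the wandering rates is necessary for such
a theorem (Theorem \ref{t:converse}). When $\bbeta=(1,\ldots,1)$ the
maxima converge to a totally skewed $\alpha$-stable law, which is
ordinarily a limit of sums. For example, let $d=1$ and $1<\alpha<2$, and
let the tail of the return time be asymptotic to $1/n$. Then $M_n$ is of
the order $\log n/(\log\log n)^{1-1/\alpha}$, and its fluctuations are
stable and of the order $(\log n)^{1/\alpha}$.

The main difficulty arises when $\alpha\geq1$ and some $\beta_i=1$. The
earlier proofs keep finitely many terms of a series representation of the
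field and show that the remainder is uniformly small. Here the maximum of
the remainder can be of a larger order than all the terms that are kept.
Excess growth of this kind for stable maxima goes back to \citet{Mar},
and concentration around the median is a general feature of stable
vectors \citep{HM}. To identify the limit we need to know where the
remainder is large. We show that it comes within $o(b_\bn)$ of its
maximum on the set where any prescribed collection of the leading terms
is present and the other leading terms are absent. The proof combines a
zero-one law with a level crossing argument, and it does not require
computing the maximum. Accordingly, the centering is in general given in
terms of an expected maximum; we find its explicit rate only under a
monotonicity condition (Theorem \ref{t:rate}).

Section \ref{sec:field} describes the random field. In Section
\ref{sec:sets} we construct the limits and establish the properties of
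the return times that we need. Section \ref{sec:sup} contains the
extremal theorem for random sup measures. Section \ref{sec:max} contains
its version for the partial maxima, together with the converse. The
centering is studied in Section \ref{sec:center}.

{\bf Notation}: \ Operations on vectors and inequalities between them are
understood coordinatewise, and $\bn\to\binfty$ means that
$\min_in_i\to\infty$. Intervals of time indices consist of integers. The
maximum over an empty set is $-\infty$. A \emph{rectangle} is a product
of bounded subintervals of $[0,\infty)$ of positive length, with or
without their endpoints.

\section{A \SaS\ random field driven by recurrent Markov chains}
\label{sec:field}

For $i=1,\ldots,d$ take an irreducible, aperiodic and recurrent Markov
chain on $\bbz$. Positive recurrence is allowed. Let $\mu_i$ be the shift
invariant measure on $\bbz^\bbz$ obtained by running the chain from its
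invariant measure, normalized to give mass $1$ to the state $0$. Let
$0<\alpha<2$, let $\mathsf M$ be a \SaS\ random measure with control
measure $\mu_1\times\cdots\times\mu_d$, and set
\begin{equation}\label{e:field}
X_\bk=\int\prod_{i=1}^d\one\bigl(y^{(i)}_{k_i}=0\bigr)\,
\mathsf M\bigl(dy^{(1)},\ldots,dy^{(d)}\bigr),\qquad\bk\in\bbz^d.
\end{equation}
Let $\varphi_i$ be the return time to $0$ of the $i$th chain started at
$0$. Decomposing according to the last visit to $0$, we obtain the
wandering rate
\begin{equation}\label{e:w}
w_i(n):=\mu_i\bigl(y_k=0\text{ for some }0\leq k\leq n\bigr)
=\sum_{k=0}^nP(\varphi_i>k).
\end{equation}
The condition that turns out to be necessary and sufficient is
\begin{equation}\label{e:RV}
w_i\in RV_{1-\beta_i}\ \text{ for some }0\leq\beta_i\leq1,\qquad
i=1,\ldots,d.
\end{equation}
No other exponents are possible, since $1\leq w_i(n)\leq n+1$. For
$\beta_i<1$ the condition says that $P(\varphi_i>n)\in RV_{-\beta_i}$.
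For $\beta_i=1$ it says only that $w_i$ is slowly varying.

When we discuss a single chain we omit the index $i$ and write
$p=1/w(n)$. Irreducibility gives $p\leq1/w(1)<1$. Let $\tau$ be the set
of times at which the chain started at $0$ is at $0$, and let
$u_k=P(k\in\tau)$. A \emph{return set} is the random set
$R=\{k\in[0,n]:y_k=0\}$ under the restriction of $p\mu$ to
$\{R\neq\emptyset\}$. It has two basic properties.
\begin{itemize}
\item \emph{Regeneration.} Given $R\cap[0,k]$, on the event $\{k\in R\}$
the set $R\cap[k,n]$ has the law of $(k+\tau)\cap[k,n]$.
\item \emph{Stationarity.} The law of $(R\cap[a,a+r])-a$ does not depend
on $a$, as long as $[a,a+r]\subset[0,n]$. In particular $P(k\in R)=p$,
and the first point of $R$ in $[a,n]$ equals $a+l$ with probability
$pP(\varphi>l)$.
\end{itemize}
An intersection of $m$ independent return sets also regenerates, with
$\tau$ replaced by the intersection of $m$ independent copies of $\tau$.

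Let $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. Our scaling is
$$
b_\bn=\Bigl(\frac{C_\alpha}2\prod_{i=1}^dw_i(n_i)\Bigr)^{1/\alpha};
$$
it is that of \citet{CS} multiplied by $(C_\alpha/2)^{1/\alpha}$. By the
series representation of stable integrals \citep[Section 3.10]{ST} we may
assume that
\begin{equation}\label{e:series}
\frac{X_\bk}{b_\bn}=\sum_{j=1}^\infty\xi_jx_j\one(\bk\in R_j),\qquad
\0\leq\bk\leq\bn.
\end{equation}
Here $(\xi_j)$ are Rademacher variables, $x_j=(\Gamma_j/2)^{-1/\alpha}$
for the arrival times $(\Gamma_j)$ of a unit rate Poisson process, and
$R_j=R_j^{(1)}\times\cdots\times R_j^{(d)}$, where $R_j^{(i)}$ is a return
set of the $i$th chain in $[0,n_i]$. The signs, the Poisson process and
the return sets are all independent. The points $\xi_jx_j$ form a Poisson
process with mean measure $\alpha|x|^{-1-\alpha}dx$.

We will use two concentration inequalities. Let $(x_j)$ be nonrandom with
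$\sigma_K^2:=\sum_{j>K}x_j^2<\infty$. Let $\psi_j$, $j>K$, be independent
random functions on a finite set such that $|\psi_j|\leq x_j$ and
$\sum\psi_j$ converges in $L^2$. If $F=\max(\psi+\sum_{j>K}\psi_j)$ with
a nonrandom $\psi$, then by the inequality of \citet{McD},
\begin{equation}\label{e:McD}
P\bigl(\pm(F-EF)\geq t\bigr)\leq e^{-t^2/2\sigma_K^2},\qquad t>0.
\end{equation}
Next, let $F$ be an integrable function of a Poisson process with mean
measure $\nu$. Suppose that adding a point $s$ changes $F$ by at most
$D(s)\leq\vep$ in absolute value, and that $\int D^2d\nu\leq v$. By
Proposition 3.1 in \citet{Wu},
\begin{equation}\label{e:Wu}
P\bigl(|F-EF|>t\bigr)\leq2(1+t\vep/v)^{-t/2\vep},\qquad t>0.
\end{equation}

\section{Regenerative sets and the limiting sup measures}\label{sec:sets}

A sup measure on $[0,\infty)^d$ is a set function
$\eta(B)=\sup_{\bt\in B}f(\bt)$, where $f$ is upper semicontinuous.
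Because of the centering we let $f$ take values in $[-\infty,\infty]$.
The space $\mathcal M$ of sup measures carries the sup vague topology.
Weak convergence in $\mathcal M$ is equivalent to joint convergence in
law on finite families of open rectangles on which the limit has, a.s.,
the same value as on the closure; see \citet{OTV} and \citet{Nor}. We
will prove joint convergence on all rectangles.

For $0<\beta<1$ let $\mathcal R_\beta$ be the $\beta$-stable regenerative
set, the closed range of a $\beta$-stable subordinator, and let
$\mathcal R_0=\{0\}$. For $0\leq\beta<1$ define a measure on the closed
subsets of $[0,\infty)$ by
$$
Q_\beta=\int_0^\infty P(v+\mathcal R_\beta\in\cdot\,)\,
(1-\beta)v^{-\beta}dv,
$$
and let $Q_1$ be the unit mass at the set $[0,\infty)$. The restriction
$\tilde Q_\beta$ of $Q_\beta$ to the sets that meet $[0,1]$ is a
probability measure. If $\beta<1$, a set with the law $\tilde Q_\beta$
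misses any fixed point a.s. Moreover, $m\geq2$ independent such sets have
an empty intersection a.s.\ when $m(1-\beta)\geq1$. This is obvious for
$\beta=0$, and follows from Lemma 3.1 in \citet{SW} otherwise.

Let $(U_j,F_j^{(1)},\ldots,F_j^{(d)})$ be the points of a Poisson process
with mean measure
$\alpha u^{-1-\alpha}du\times Q_{\beta_1}\times\cdots\times Q_{\beta_d}$,
$u>0$, and let $F_j=\prod_iF_j^{(i)}$. For nonempty $B$ and $\vep>0$ put
$$
\eta^\vep(B)=\sup_{\bt\in B}\sum_{j:\,U_j>\vep}U_j\one(\bt\in F_j).
$$
Let $h(\vep)=0$ if $\bbeta\neq\one:=(1,\ldots,1)$ or $\alpha<1$. For
$\bbeta=\one$ let $h(\vep)=\log(1/\vep)$ if $\alpha=1$, and
$h(\vep)=\alpha\vep^{1-\alpha}/(\alpha-1)$ if $\alpha>1$. The limiting
random sup measure is
\begin{equation}\label{e:limit}
\eta_{\alpha,\bbeta}(B)=\lim_{\vep\to0}\bigl(\eta^\vep(B)-h(\vep)\bigr).
\end{equation}
This limit exists a.s., uniformly in $B$. Indeed, if $\bbeta\neq\one$, no
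point belongs to more than $1/(1-\min_i\beta_i)$ of the sets $F_j$, and
$$
\eta_{\alpha,\bbeta}(B)=\sup_{\bt\in B}\sum_jU_j\one(\bt\in F_j).
$$
For $\bbeta\in(0,1)^d$ this is the random sup measure of \citet{CS}. If
$\bbeta=\one$, then for every nonempty $B$
$$
\eta_{\alpha,\one}(B)=\zeta_\alpha:=
\lim_{\vep\to0}\Bigl(\sum_{j:\,U_j>\vep}U_j-h(\vep)\Bigr).
$$
The variable $\zeta_\alpha$ is $\alpha$-stable and totally skewed to the
right, and has mean zero if $\alpha>1$. In all cases the scale invariance
of $\mathcal R_\beta$ gives
\begin{equation}\label{e:ss}
\eta_{\alpha,\bbeta}(T\,\cdot)\eid
T^{\sum_i(1-\beta_i)/\alpha}\eta_{\alpha,\bbeta}(\cdot),\qquad T>0.
\end{equation}

The rest of this section concerns a single chain. Let $R_1,R_2,\ldots$ be
independent return sets in $[0,n]$. Write $z_j(k)=\one(k\in R_j)$ and
$S_J=\bigcap_{j\in J}R_j$, with $S_\emptyset=[0,n]$.

\begin{lemma}\label{l:inter}
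Let $w\in RV_{1-\beta}$ with $0\leq\beta<1$, and let $F_1,F_2,\ldots$ be
independent with the law $\tilde Q_\beta$. Then
$$
\one(S_J\cap nB\neq\emptyset)\Rightarrow
\one\Bigl(\bigcap_{j\in J}F_j\cap B\neq\emptyset\Bigr),
$$
jointly for finitely many finite sets $J$ and intervals $B\subset[0,1]$
of positive length.
\end{lemma}

\begin{proof}
The first point of $R_j$ is at most $sn$ with probability
$w(\lfloor sn\rfloor)/w(n)\to s^{1-\beta}$. If $\beta>0$, the functional
stable limit theorem for the return times gives
$\tau/n\Rightarrow\mathcal R_\beta$ in the Fell topology. If $\beta=0$,
then for $0<s<1$ the set $R_j$ meets both $[0,sn]$ and $(sn,n]$ with
probability
$p[w(\lfloor sn\rfloor)+w(n-\lfloor sn\rfloor-1)-w(n)]\to0$, so its
diameter is $o_P(n)$. In both cases $R_j/n\Rightarrow F_j\cap[0,1]$, and
we may assume that the convergence is almost sure. By compactness, and
since the endpoints of $B$ are a.s.\ missed, the upper limit of each
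indicator on the left is then at most the indicator on the right. As in
Theorem 2.1 of \citet{SW}, convergence in probability follows once we
show that the expectations converge.

This is clear if $m=|J|\leq1$, and if the limiting intersection is a.s.\
empty. In the remaining case $m\geq2$ and $m(1-\beta)<1$, so that
$\beta>1/2$. The strong renewal theorem of \citet{GL} then holds with no
further condition: $u_kw(k)\to1/(\Gamma(\beta)\Gamma(2-\beta))$. Let
$\hat w$ be the wandering rate of the renewal sequence $(u_k^m)$. The
identity \eqref{e:w} for the product of $m$ chains shows that $S_J$ meets
a given interval of $r+1$ points with probability $p^m\hat w(r)$. Since
$\sum_ku_k^ms^k\cdot\sum_k\hat w(k)s^k=(1-s)^{-2}$, Karamata's Tauberian
theorem gives $\hat w(r)\sim C(\beta,m)w(r)^m$. Hence
$$
P(S_J\cap nB\neq\emptyset)\to C(\beta,m)|B|^{m(1-\beta)},
$$
and the limit depends on the chain only through $\beta$. It is therefore
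enough to identify it when $P(\varphi=k)$ is proportional to
$k^{-1-\beta}$. For that chain, Theorem 5.4 of \citet{SW} states that
$S_J/n\Rightarrow\bigcap_{j\in J}F_j\cap[0,1]$, which gives the required
value.
\end{proof}

If $w$ is slowly varying, the strong renewal theorem reads
\begin{equation}\label{e:SRT}
u_kw(k)\to1;
\end{equation}
see \citet{Er} and, in this generality, \citet{Uch}. Since the latter
paper concentrates on non-arithmetic laws, we recall how the method of
\citet{GL} gives \eqref{e:SRT}. Let $\chi$ be the characteristic function
of $\varphi$, and put $w(x)=w(\lfloor x\rfloor)$. Slow variation and
aperiodicity give $|1-\chi(\theta)|\geq C^{-1}|\theta|w(1/|\theta|)$ on
$[-\pi,\pi]$, and
$|\chi(\theta+s)-\chi(\theta)|\leq E\min(2,s\varphi)\leq Csw(1/s)$. For
$k\leq l\leq2k$ we have
$2\pi(u_k-u_l)=\int_{-\pi}^\pi(e^{-ik\theta}-e^{-il\theta})
(1-\chi(\theta))^{-1}d\theta$. For a fixed large $A$ and all large $k$,
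the range $|\theta|\leq A/k$ contributes at most $CA(l-k)/(kw(k))$. On
the remaining range, shifting each exponential by half a period gives the
bound $C/(Aw(k))$. Thus $w(k)(u_k-u_l)\to0$ when $l/k\to1$, and
\eqref{e:SRT} follows from Karamata's relation
$\sum_{l\leq k}u_l\sim k/w(k)$.

\begin{lemma}\label{l:slow}
Let $w$ be slowly varying, and fix $K,L\geq1$ and $c>0$. The following
statements hold as $n\to\infty$, uniformly over subintervals of $[0,n]$
with at least $cn$ points.

{\rm(i)} With probability tending to $1$, every $z\in\{0,1\}^K$ equals
$(z_1(k),\ldots,z_K(k))$ for some $k$ in a given interval $I$.

{\rm(ii)} If $I_1,\ldots,I_L$ are at distances at least $cn$ from each
other, then the law of $(R_1\cap I_l)_{l\leq L}$ is within $o(1)$, in
total variation, of the product of its marginals.
\end{lemma}

\begin{proof}
(i) Let $z$ have $m$ ones. The probability that $z$ occurs both at $k$
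and at $l$, divided by the square of the probability that it occurs at
$k$, equals
$$
\Bigl(\frac{u_{|k-l|}}p\Bigr)^m
\Bigl(1+\frac{p(u_{|k-l|}-p)}{(1-p)^2}\Bigr)^{K-m}.
$$
By \eqref{e:SRT} this tends to $1$ uniformly in $|k-l|\geq\delta n$, for
each $\delta>0$. By Karamata's theorem its sum over the $l$ with
$|k-l|<\delta n$ is at most $C\delta n$ for large $n$. So the number $N$
of occurrences of $z$ in $I$ satisfies $EN^2\sim(EN)^2$, and
$P(N>0)\to1$.

(ii) It suffices to show that $R_1\cap[0,s]$ and $R_1\cap[a,n]$ are
asymptotically independent when $a-s\geq cn$ and $n-a+1\geq cn$. With
probability tending to $1$ there is a point of $R_1$ in $(s,s+cn/2]$.
Condition on the first such point $t$ and on the past, and let
$r=\lfloor cn/4\rfloor$. The first point of $R_1$ in $[a,n]$ equals $a+l$
with conditional probability at least
$$
\sum_{e=1}^ru_{a-e-t}P(\varphi=l+e)
=(1+o(1))\,p\,\bigl[P(\varphi>l)-P(\varphi>l+r)\bigr],
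$$
uniformly in $t$ and $l$. The unconditional probability is
$pP(\varphi>l)$. By slow variation,
$$
\sum_{l\leq n-a}pP(\varphi>l)\to1,\qquad
\sum_{l\leq n-a}pP(\varphi>l+r)\to0.
$$
The conditional and the unconditional laws of the first point are
therefore close in total variation. Regeneration at that point completes
the proof.
\end{proof}

By a \emph{capacity} we mean an increasing, subadditive and shift
invariant function $\kappa$ with values in $[0,1]$, defined on the sets
of integers of diameter at most $n$, with $\kappa(\emptyset)=0$. The
example to keep in mind is $\kappa(D)=P(\max_{k\in D}Y_k>y)$ for a
process $Y$ that is stationary on $[0,n]$. The next lemma says that a
typical renewal set has a capacity comparable to the mean. Its proof is a
stopping argument in the manner of \citet{HJ}.

\begin{lemma}\label{l:cap}
Let $\tau$ be any renewal set starting at $0$, and let $\kappa$ be a
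capacity. For $r\leq n$ put $\kappa_r=\kappa(\tau\cap[0,r])$ and
$\gamma(r)=E\kappa_r$. Then for $L\in\bbn$ and $s>0$,
$$
\gamma(r)\leq L\gamma(\lfloor r/L\rfloor),\qquad
\gamma(r)P(\kappa_r\leq s)\leq s,\qquad E\kappa_r^2\leq32\gamma(r)^2.
$$
\end{lemma}

\begin{proof}
For the first bound, cover $[0,r]$ by $L$ intervals of
$\lfloor r/L\rfloor+1$ points, and regenerate at the first point of
$\tau$ in each of them.

Now suppose that $q=P(\kappa_r\leq s)>0$, so that $\kappa(\{0\})\leq s$.
Put $T_0=0$. Let $T_{m+1}$ be the first $t\in\tau\cap(T_m,T_m+r]$ with
$\kappa(\tau\cap[T_m,t])>s$, and stop if there is no such $t$. Each round
is the last with conditional probability $q$, so the number $N$ of rounds
satisfies $EN=1/q$ and $EN^2\leq2/q^2$. The sets
$\tau\cap[T_m,T_{m+1})$, $m<N-1$, and $\tau\cap[T_{N-1},T_{N-1}+r]$ cover
$\tau\cap[0,r]$, and each has capacity at most $s$. Hence
$\kappa_r\leq sN$. Taking expectations gives the second bound. For the
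third take $s=2\gamma(r)$, for which $q\geq1/2$.
\end{proof}

\section{Convergence of the centered random sup measures}\label{sec:sup}

For $\bn\in\bbn^d$ and $B\subset[0,\infty)^d$ let
$\eta_\bn(B)=\max_{\bk/\bn\in B}X_\bk$. The main result of the paper is
the following theorem.

\begin{theorem}\label{t:main}
Let $0<\alpha<2$, and assume \eqref{e:RV} with any $\bbeta\in[0,1]^d$.
There are constants $a_\bn$ such that
$$
\frac{\eta_\bn-a_\bn}{b_\bn}\Rightarrow\eta_{\alpha,\bbeta},\qquad
\bn\to\binfty,
$$
in the space $\mathcal M$, and jointly on any finite family of
rectangles. In particular, if all the wandering rates are slowly varying,
then $(M_\bn-a_\bn)/b_\bn\Rightarrow\zeta_\alpha$. If $\alpha<1$ or
$\max_i\beta_i<1$, one can take $a_\bn=0$.
\end{theorem}

We will see in Section \ref{sec:center} that the centering cannot be
omitted in any other case.

We first study a single direction in which the wandering rate $w$ is
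slowly varying. All the other directions are represented by an auxiliary
parameter $\theta$. Fix a nonrandom decreasing sequence $x_j>0$ with
$x_j=O(j^{-1/\alpha})$, so that $\sigma_K^2=O(K^{1-2/\alpha})$. Fix
integers $N_n\to\infty$, chosen so that $pN_n\to0$ if $w$ is unbounded.
Put $\tilde\xi_j=1$ for $j\leq N_n$ and $\tilde\xi_j=\xi_j$ for $j>N_n$.
An \emph{admissible field of order} $K$ is a field
\begin{equation}\label{e:H}
H(k,\theta)=G\bigl(\theta;z_1(k),\ldots,z_K(k)\bigr)+Y(k,\theta),\qquad
Y(k,\theta)=\sum_{j>K}\tilde\xi_jg_j(\theta)z_j(k),
\end{equation}
indexed by $k\in[0,n]$ and $\theta\in\Theta$. The finite set $\Theta$,
the function $G:\Theta\times\{0,1\}^K\to[-\infty,\infty)$ and the
functions $g_j:\Theta\to[-x_j,x_j]$ are nonrandom, and may depend on $n$
in an arbitrary way. We allow $n$ to run through a subsequence. For
$D\subset[0,n]$ write
$$
H^*(D)=\max_{k\in D,\,\theta\in\Theta}H(k,\theta),\qquad H^*=H^*([0,n]).
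$$

For large $n$, a field of order $K$ is also of any given higher order.
Let $\mathcal F_K=\sigma(R_1,\ldots,R_K)$, and let $D$ be
$\mathcal F_K$-measurable. Given $\mathcal F_K$, the variable $H^*(D)$
either satisfies \eqref{e:McD} or is identically $-\infty$. In the latter
case we set its conditional mean equal to $-\infty$.

\begin{lemma}\label{l:second}
For every $K$ there is a constant $C_K$ with the following property. Let
$c>0$ and $n\geq n_0(K,c)$. For every admissible field of order $K$,
every real $y$, and every interval $I\subset[0,n]$ with at least $cn$
points, the variable $\rho=P(H^*(I)>y\mid\mathcal F_K)$ satisfies
$E\rho^2\leq C_K(E\rho)^2$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\ldots,K\}$ let $e_J\in\{0,1\}^K$ be the indicator of
$J$, and consider the capacity
$$
\kappa_J(D)=P\Bigl(\max_{k\in D,\,\theta\in\Theta}
\bigl[G(\theta;e_J)+Y(k,\theta)\bigr]>y\Bigr).
$$
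Clearly $\rho\leq\sum_J\kappa_J(S_J\cap I)$. If the level $y$ in this
display is exceeded on $S_J\cap I$, then the first time $k$ at which this
happens is independent of $R_j$, $j\leq K$, $j\notin J$. These sets all
miss $k$ with probability at least $(1-p)^K$. Hence
$E\rho\geq(1-p)^KE\kappa_J(S_J\cap I)$. Since $p$ is bounded away from
$1$, it remains to show that
\begin{equation}\label{e:512}
E\kappa_J(S_J\cap I)^2\leq512\bigl(E\kappa_J(S_J\cap I)\bigr)^2.
\end{equation}

This is trivial for $J=\emptyset$. Otherwise let $I=[a,a+r]$, and apply
Lemma \ref{l:cap} to $\kappa_J$ and the intersection of $|J|$ independent
copies of $\tau$. By regeneration at the first point of $S_J$ in $I$, the
left hand side of \eqref{e:512} is at most
$32\gamma(r)^2\leq128\gamma(\lfloor r/2\rfloor)^2$. By Lemma
\ref{l:slow}(i), for $n\geq n_0$ the set $S_J$ meets
$[a,a+\lfloor r/2\rfloor]$ with probability at least $1/2$. Therefore
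$E\kappa_J(S_J\cap I)\geq\gamma(\lfloor r/2\rfloor)/2$, and \eqref{e:512}
follows.
\end{proof}

The next lemma is a zero-one law. It shows that the maximum of an
admissible field is asymptotically nonrandom, and is the same on all long
intervals.

\begin{lemma}\label{l:01}
Let $H$ be admissible, let $I=I_n\subset[0,n]$ be intervals with at least
$cn$ points, and let $y=y_n$ be real numbers. If
$P(H^*(I)\leq y)\geq q>0$ for all $n$, then $P(H^*>y+\delta)\to0$ for
every $\delta>0$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+\log(1/q)$ and $e_K=e^{-\delta^2/2\sigma_K^2}$. For
$L\in\bbn$, call an interval of $r=\lfloor|I|/2L\rfloor$ points a
\emph{block}. We first show that
\begin{equation}\label{e:block}
s_L:=\limsup_{n\to\infty}P\bigl(H^*(\text{a block})>y+2\delta\bigr)
\leq\Lambda/L.
\end{equation}
Choose blocks $I_1,\ldots,I_L\subset I$ at distances at least $r$ from
each other. Regard $H$ as a field of a large order $K$, and let
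$f_l=E(H^*(I_l)\mid\mathcal F_K)$. This is a function of the sets
$R_j\cap I_l$, $j\leq K$. The variables $f_l$ are identically
distributed, and asymptotically independent by Lemma \ref{l:slow}(ii). By
\eqref{e:McD},
$$
q\leq P(f_1\leq y+\delta)^L+Le_K+o(1),\qquad
P(H^*(I_1)>y+2\delta)\leq P(f_1>y+\delta)+e_K.
$$
Hence $q\leq(1-s_L+e_K)^L+Le_K$. Letting $K\to\infty$ gives
$q\leq e^{-Ls_L}$, which proves \eqref{e:block}.

Let $I'$ consist of the first $\lfloor|I|/16\Lambda\rfloor$ points of
$[0,n]$, and fix a large $K$ with $e_K<1/2$. If $L>16\Lambda$ and $n$ is
large, then $I'$ is covered by at most $L/4\Lambda$ consecutive blocks
$I'_l$. Let $\rho_l=P(H^*(I_l')>y+2\delta\mid\mathcal F_K)$. By
\eqref{e:block} and Lemma \ref{l:second},
$$
E\sum_l\rho_l\leq\frac14+o(1),\qquad
E\rho_l^2\leq C_K\Lambda^2/L^2+o(1).
$$
For nonadjacent blocks the covariances of the $\rho_l$ tend to $0$, by
Lemma \ref{l:slow}(ii). So the variance of $\sum_l\rho_l$ is at most
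$C_K\Lambda/L+o(1)$. The variable
$\rho=P(H^*(I')>y+2\delta\mid\mathcal F_K)$ is at most $\sum_l\rho_l$,
and Chebyshev's inequality gives
$\limsup_nP(\rho>1/2)\leq16C_K\Lambda/L$. But $\rho$ and $C_K$ do not
depend on $L$. Therefore $P(\rho>1/2)\to0$.

On the event $\{\rho\leq1/2\}$ we have
$E(H^*(I')\mid\mathcal F_K)\leq y+3\delta$, by \eqref{e:McD} and since
$e_K<1/2$. Another application of \eqref{e:McD} gives
$\limsup_nP(H^*(I')>y+4\delta)\leq e_K$. As $K$ is arbitrary, this
probability tends to $0$. A bounded number of translates of $I'$ cover
$[0,n]$, so $P(H^*>y+4\delta)\to0$ as well.
\end{proof}

We now show that restricting the time to an independent return set does
not lower the maximum, even though the density $p$ of that set may tend
to zero.

\begin{lemma}\label{l:cross}
Let $H$ be admissible of order $K$, and suppose that $G$ does not depend
on $z_m$ for some $m\leq K$. Let $D=R_m$ or $D=[0,n]\setminus R_m$. If
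$P(H^*(D)>y_n)\to0$, then $P(H^*>y_n+\delta)\to0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Write $y=y_n$. The set $D$ is independent of $H$, so
$P(H^*(D)>y)\geq P(0\in D)P(H^*>y)$. This settles every case except
$D=R_m$ with $w$ unbounded, which we now assume.

Increase $K$ so that $x_K\leq\delta$. For $K\leq j\leq\infty$ let $W_j$
be the field obtained from \eqref{e:H} by deleting the terms with indices
in $(K,j]$. Then $W_K=H$, and $W_j\to W_\infty$ a.s.\ as $j\to\infty$.
Suppose that $H^*>y+4\delta$ and $W_\infty^*\leq y+3\delta$. Then there
is $j>K$ with
$$
W_j^*\leq y+4\delta<W_{j-1}^*.
$$
The fields $W_j$ and $W_{j-1}$ agree for $k\notin R_j$, and differ by at
most $\delta$ everywhere. Hence $W_j^*(R_j)>y+3\delta$. The pairs
$(W_j,R_j)$ and $(W_j,R_m)$ have the same law, and so
\begin{equation}\label{e:cross}
P(H^*>y+4\delta)\leq P(W_\infty^*>y+3\delta)
+\sum_{j>K}P\bigl(W_j^*(R_m)>y+3\delta\bigr).
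\end{equation}

Let $f_j=E(W_j^*(R_m)\mid\mathcal F_K)$. Evaluate $H$ at a point where
$W_j$ attains its maximum over $R_m\times\Theta$. The deleted terms are
independent of $W_j$ and $\mathcal F_K$, and those with indices above
$N_n$ have mean zero. This gives
$$
f_j\leq f_K+x_1pN_n,\qquad K<j\leq\infty.
$$
The assumption of the lemma and \eqref{e:McD} imply that
$P(f_K>y+\delta)\to0$. Since $pN_n\to0$, the event
$\Omega_n=\{f_j\leq y+2\delta\text{ for all }K<j\leq\infty\}$ has
probability tending to $1$.

By Lemma \ref{l:slow}(i), $W_\infty^*=W^*_\infty(R_m)=f_\infty$ with
probability tending to $1$. So the first term on the right of
\eqref{e:cross} tends to $0$. For finite $j$ let
$\rho_j=P(W_j^*(R_m)>y+3\delta\mid\mathcal F_K)$. On $\Omega_n$ we have
$\rho_j\leq e^{-\delta^2/2\sigma_j^2}$ by \eqref{e:McD}. The restriction
of $W_j$ to $R_m$ is admissible of order $K$: set $G=-\infty$ where
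$z_m=0$. Lemma \ref{l:second} and the Cauchy--Schwarz inequality yield
$$
E\rho_j\leq e^{-\delta^2/2\sigma_j^2}
+\bigl(C_KP(\Omega_n^c)\bigr)^{1/2}E\rho_j.
$$
For large $n$ it follows that $E\rho_j\leq2e^{-\delta^2/2\sigma_j^2}$ for
all $j>K$ simultaneously. Thus
$$
\limsup_{n\to\infty}P(H^*>y+4\delta)\leq
2\sum_{j>K}e^{-\delta^2/2\sigma_j^2}.
$$
The series converges because $\sigma_j^2=O(j^{1-2/\alpha})$ and
$\alpha<2$. Let $K\to\infty$.
\end{proof}

\begin{proposition}\label{p:key}
Let $w$ be slowly varying, and fix $K$ and an interval $B\subset[0,1]$ of
positive length. Define $H$ and $Y$ by \eqref{e:H}, with a real-valued
$G$ and with $\xi_j$ in place of $\tilde\xi_j$. Then
$$
H^*(nB)-\max_{k\in[0,n],\,\theta\in\Theta}
\Bigl[\max_{z\in\{0,1\}^K}G(\theta;z)+Y(k,\theta)\Bigr]\to0
$$
in probability, uniformly in the choice of $\Theta$, $G$ and $(g_j)$.
\end{proposition}

\begin{proof}
Uniformity means convergence for every sequence of choices. Conditioning
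on the first $N_n$ signs and absorbing them in the functions $g_j$, we
see that it is enough to consider an admissible field.

Fix $z\in\{0,1\}^K$. For $0\leq m\leq K$ let
$H_m(k,\theta)=G(\theta;z)+Y(k,\theta)$ if $z_j(k)=z_j$ for all
$j\leq m$, and $H_m(k,\theta)=-\infty$ otherwise. These fields are
admissible. Let $y_n$ be a median of $H_K^*(nB)$. It is finite for large
$n$ by Lemma \ref{l:slow}(i). By Lemma \ref{l:01},
$P(H_K^*>y_n+\delta)\to0$ for every $\delta>0$. Now $H_m$ is the
restriction of $H_{m-1}$ to $R_m$ or to its complement. Applying Lemma
\ref{l:cross} for $m=K,\ldots,1$, we get $P(H_0^*>y_n+\delta)\to0$ for
every $\delta>0$.

We also have $P(H_K^*(nB)\leq y_n-\delta)\to0$. Otherwise Lemma
\ref{l:01} would give $P(H_K^*>y_n-\delta/2)\to0$ along a subsequence,
contrary to the choice of $y_n$. Since $H_K^*(nB)\leq H_0^*$, we conclude
that $H_0^*-H_K^*(nB)\to0$ in probability. It remains to take the maximum
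over $z$.
\end{proof}

We return to the field \eqref{e:series}. Write $\bk=(\bk',\bk'')$, where
$\bk'$ collects the coordinates with $\beta_i<1$ and $\bk''$ those with
$\beta_i=1$. In the same way write $R_j=R_j'\times R_j''$ and
$B=B'\times B''$. An empty Cartesian product is a single point. Let
$p'=\prod_{\beta_i<1}1/w_i(n_i)$ and $S_J'=\bigcap_{j\in J}R_j'$. For
$\vep>0$ let $K$ be the number of $j$ with $x_j>\vep$, and let
$J_+=\{j\leq K:\xi_j=1\}$. Define
$$
Z_\bn^\vep(B)=\max_{J\subset J_+}\one(S_J'\cap\bn'B'\neq\emptyset)
\sum_{j\in J}x_j,\qquad
A_\bn^\vep(\bk')=\max_{\0\leq\bk''\leq\bn''}
\sum_{j>K}\xi_jx_j\one(\bk\in R_j).
$$
By stationarity $\bar A_\bn^\vep=EA_\bn^\vep(\bk')$ does not depend on
$\bk'$, and by symmetry it is nonnegative.

\begin{proposition}\label{p:approx}
For every rectangle $B\subset[0,1]^d$ and every $\delta>0$,
$$
\lim_{\vep\to0}\limsup_{\bn\to\binfty}
P\Bigl(\Bigl|\frac{\eta_\bn(B)}{b_\bn}-\bar A_\bn^\vep-Z_\bn^\vep(B)\Bigr|
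>\delta\Bigr)=0.
$$
\end{proposition}

\begin{proof}
The variable $A_\bn^\vep(\bk')$ is a function of the Poisson points
$(\xi_jx_j,R_j)$ with $x_j\leq\vep$. Adding a point $(x,R)$ changes it by
at most $|x|\one(\bk'\in R')$. So \eqref{e:Wu} applies with
$v=2\alpha p'\vep^{2-\alpha}/(2-\alpha)$, and for some $c>0$
\begin{equation}\label{e:flat}
P\Bigl(\max_{\0\leq\bk'\leq\bn'}|A_\bn^\vep(\bk')-\bar A_\bn^\vep|>\delta\Bigr)
\leq2\Bigl(1+\frac{c\delta\vep^{\alpha-1}}{p'}\Bigr)^{-\delta/2\vep}
\prod_{\beta_i<1}(n_i+1).
\end{equation}
If $\bbeta\neq\one$, then $1/p'$ eventually exceeds a fixed positive power
of the last product. The bound then tends to $0$ as $\bn\to\binfty$, once
$\vep$ is small enough. If $\bbeta=\one$, the bound does not depend on
$\bn$, and it tends to $0$ as $\vep\to0$ because $\alpha<2$.

Dropping the negative terms among the first $K$ in \eqref{e:series}, we
obtain
\begin{equation}\label{e:upper}
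\eta_\bn(B)/b_\bn\leq Z_\bn^\vep(B)+\max_{\bk'}A_\bn^\vep(\bk').
\end{equation}
For a lower bound, let $J\subset J_+$. When $S_J'\cap\bn'B'$ is nonempty,
let $\bk_J'$ be the smallest point of this product set. We claim that on
this event, for fixed $\vep$,
\begin{equation}\label{e:lower}
\max_{\bk''\in\bn''B''}X_{(\bk_J',\bk'')}/b_\bn\geq
\sum_{j\in J}x_j+A_\bn^\vep(\bk_J')-o_P(1).
\end{equation}
Together with \eqref{e:flat} and \eqref{e:upper}, this will prove the
proposition.

Condition on $(x_j)$ and on $\xi_1,\ldots,\xi_K$; note that
$x_j=O(j^{-1/\alpha})$ a.s. If no $\beta_i$ equals $1$, then
\eqref{e:lower} holds because the sets $R_j$ with $j\leq K$, $j\notin J$
all miss $\bk_J'$ with probability at least $1-Kp'\to1$.

Otherwise take $i$ with $\beta_i=1$, and condition also on all the return
sets of the other chains. The left hand side of \eqref{e:lower} is then
of the form $H^*(n_iB_i)$, where $\theta$ lists the other coordinates of
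$\bk''$ and
$$
g_j(\theta)=x_j\one(\bk_J'\in R_j')
\prod_{l\neq i:\,\beta_l=1}\one\bigl(k_l\in R_j^{(l)}\bigr),\qquad
G(\theta;z)=\sum_{j\leq K}\xi_jg_j(\theta)z_j.
$$
Proposition \ref{p:key} allows us to make the following changes at the
cost of $o_P(1)$. The range of $k_i$ becomes $[0,n_i]$. In the terms with
$j\leq K$, the factor $\one(k_i\in R_j^{(i)})$ is removed and $\xi_j$ is
replaced by its positive part. The terms with $j>K$ stay as they were.
The resulting maximum has the same form in each of the other directions
with $\beta_l=1$, so we can repeat the step for each of them. We end with
$\sum_{j\in J_+}x_j\one(\bk_J'\in R_j')+A_\bn^\vep(\bk_J')$, which proves
\eqref{e:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $B_1,\ldots,B_m\subset[0,1]^d$ be rectangles. The indicator in the
definition of $Z_\bn^\vep(B)$ is a product of indicators for the
individual chains, and the chains are independent. The points $x_j$ with
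$\xi_j=1$ form a Poisson process with mean measure
$\alpha u^{-1-\alpha}du$. Lemma \ref{l:inter} therefore gives
$(Z_\bn^\vep(B_r))_{r\leq m}\Rightarrow(\eta^\vep(B_r))_{r\leq m}$. Let
$\mathrm d$ denote the Prokhorov distance between the laws of two random
vectors. By Proposition \ref{p:approx} and \eqref{e:limit},
\begin{equation}\label{e:prok}
\lim_{\vep\to0}\limsup_{\bn\to\binfty}\mathrm d\Bigl(
\bigl(\eta_\bn(B_r)/b_\bn-\bar A_\bn^\vep-h(\vep)\bigr)_{r\leq m},\,
\bigl(\eta_{\alpha,\bbeta}(B_r)\bigr)_{r\leq m}\Bigr)=0.
\end{equation}
The infimum of this distance over all real centerings thus tends to $0$
as $\bn\to\binfty$. Choosing a nearly optimal centering for each $\bn$
gives the required convergence on $B_1,\ldots,B_m$. Replacing $\bn$ by
$T\bn$, $T\in\bbn$, and using \eqref{e:RV} and \eqref{e:ss}, we get the
same conclusion for any finite family of rectangles.

We may always include $[0,1]^d$ in the family. Two centerings that
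produce the same limit for $M_\bn$ differ by $o(b_\bn)$, so one array
$(a_\bn)$ serves all families. The same observation, applied to
\eqref{e:prok}, shows that
\begin{equation}\label{e:an}
\lim_{\vep\to0}\limsup_{\bn\to\binfty}
\bigl|a_\bn/b_\bn-\bar A_\bn^\vep-h(\vep)\bigr|=0.
\end{equation}
If $\max_i\beta_i<1$, then $\bar A_\bn^\vep=h(\vep)=0$. If $\alpha<1$,
then $h(\vep)=0$ and
$0\leq\bar A_\bn^\vep\leq E\sum_jx_j\one(x_j\leq\vep)\to0$ as $\vep\to0$.
In both cases $a_\bn=o(b_\bn)$.
\end{proof}

The same argument applies to the absolute values. Let
$\tilde\eta_\bn(B)=\max_{\bk/\bn\in B}|X_\bk|$.

\begin{theorem}\label{t:abs}
Under the assumptions of Theorem \ref{t:main}, and with the same
constants, $(\tilde\eta_\bn-a_\bn)/b_\bn$ converges weakly in $\mathcal M$
to the maximum of two independent copies of $\eta_{\alpha,\bbeta}$.
\end{theorem}

\begin{proof}
Proposition \ref{p:approx} applies to $-\BX$ with the same
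$\bar A_\bn^\vep$, and with $Z_\bn^\vep$ built from the points with
$\xi_j=-1$. These points and their return sets are independent of those
with $\xi_j=1$. By \eqref{e:an}, the normalized sup measures of $\BX$ and
$-\BX$ converge jointly to two independent copies of
$\eta_{\alpha,\bbeta}$.
\end{proof}

\section{Convergence of the partial maxima and its converse}
\label{sec:max}

Let $M_\bn(\bt)=\eta_\bn([\0,\bt])$ and
$W_{\alpha,\bbeta}(\bt)=\eta_{\alpha,\bbeta}([\0,\bt])$. In a direction
with $\beta_i=1$ the limit does not depend on $t_i$, so the maximum is
built up in a time $o(n_i)$. For this reason we keep $t_i$ away from $0$
in those directions. We use the multiparameter Skorohod space of
\citet{Str}.

\begin{theorem}\label{t:D}
Assume \eqref{e:RV}, and let $0<c<T<\infty$. Let
$\mathbb T=\prod_i\mathbb T_i$, where $\mathbb T_i=[0,T]$ if $\beta_i<1$
and $\mathbb T_i=[c,T]$ if $\beta_i=1$. Then
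$(M_\bn(\cdot)-a_\bn)/b_\bn\Rightarrow W_{\alpha,\bbeta}$ in the $J_1$
topology on $D(\mathbb T)$.
\end{theorem}

\begin{proof}
By scaling we may take $T=1$. Use \eqref{e:lower} with $B'$ the unit cube
and $B''$ a product of copies of $[0,c]$. Then $\bk_J'$ is the smallest
point of $S_J'$, and
$$
Z_\bn^\vep([\0,\bt])=\max_{J\subset J_+:\,S_J'\neq\emptyset}
\one(\bk_J'/\bn'\leq\bt')\sum_{j\in J}x_j.
$$
Hence \eqref{e:flat}--\eqref{e:lower} show that Proposition
\ref{p:approx} holds with the supremum over $B=[\0,\bt]$,
$\bt\in\mathbb T$, inside the probability. In view of \eqref{e:limit},
\eqref{e:an} and Theorem 3.2 in \citet{Bil}, it suffices to prove the
$J_1$ convergence of $Z_\bn^\vep([\0,\cdot])$ to $\eta^\vep([\0,\cdot])$.

Here we argue as in Section 5 of \citet{CS}. For $\beta_i<1$, Lemma
\ref{l:inter} shows that the rescaled first points of the sets
$\bigcap_{j\in J}R_j^{(i)}$ converge jointly to the first points
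$t_J^{(i)}$ of $\bigcap_{j\in J}F_j^{(i)}\cap[0,1]$. The first point of
an empty set is $\infty$. We may assume that the convergence is almost
sure. For nonempty $J$ the finite $t_J^{(i)}$ lie in $(0,1)$. They are
also distinct: if $j\in J\setminus\tilde J$, then $t_{\tilde J}^{(i)}$ is
independent of $F_j^{(i)}$, and so a.s.\ does not belong to it. Piecewise
linear time changes in each coordinate, tending to the identity, now map
one field onto the other.
\end{proof}

We turn to the converse. For the rest of this section we do not assume
\eqref{e:RV}.

\begin{theorem}\label{t:converse}
Suppose that there are constants $\hat a_\bn$ and $\hat b_\bn>0$ such
that, for Lebesgue almost every $\bt\in(0,\infty)^d$, the variables
$(M_\bn(\bt)-\hat a_\bn)/\hat b_\bn$ converge in law, as $\bn\to\binfty$,
to a finite nondegenerate limit. Then \eqref{e:RV} holds.
\end{theorem}

The proof recovers $b_\bn$ from the tail of the limit, by means of the
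following estimate.

\begin{lemma}\label{l:tail}
There are constants $m_\bn$ such that $V_\bn=M_\bn/b_\bn-m_\bn$ satisfies
$$
\sup_\bn\sup_{x>0}x^\alpha P(|V_\bn|>x)<\infty,\qquad
\lim_{x\to\infty}\sup_\bn\bigl|x^\alpha P(V_\bn>x)-1\bigr|=0.
$$
\end{lemma}

\begin{proof}
Consider first a return set $R\subset[0,n]$ and a capacity $\kappa$, and
let $r=\lfloor n/L\rfloor$. The first point of $R$ has nonincreasing
probabilities, so it exceeds $n-r$ with probability at most $1/L$. By
regeneration and Lemma \ref{l:cap},
$E\kappa(R)\leq\gamma(n)\leq L\gamma(r)$, and hence
$$
P\bigl(\kappa(R)<L^{-2}E\kappa(R)\bigr)\leq
1/L+P\bigl(\kappa_r<\gamma(r)/L\bigr)\leq2/L.
$$
Now let $R$ be a product of $d$ independent return sets, and let $\kappa$
be a capacity on the subsets of $[\0,\bn]$. The conditional mean of
$\kappa(R)$ given the first $i$ factors is a capacity as a function of
the $i$th factor. Applying the last bound $d$ times, we get
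\begin{equation}\label{e:lowtail}
P\bigl(\kappa(R)<L^{-2d}E\kappa(R)\bigr)\leq2d/L.
\end{equation}

Let $Y$ be the sum of the terms in \eqref{e:series} with $x_j\leq1$. Let
$Y^*$ be its maximum over $[\0,\bn]$, and $Y^*(R)$ its maximum over an
independent set $R$ as above. We claim that $Y^*-Y^*(R)$ is tight,
uniformly in $\bn$.

Condition on $(x_j)$, and let $K$ be the number of $x_j>1$. For $j\geq K$
let $W_j$ be the sum of the terms in \eqref{e:series} with indices
greater than $j$. By Jensen's inequality,
$0\leq E(W_j^*(R)\mid R)\leq f(R):=E(Y^*(R)\mid R)$. Fix
$\delta\in(0,1)$ and $L>2d/\delta$, and let $y\geq0$ be a
$\delta$-quantile of $f(R)$. Apply \eqref{e:lowtail} to
$\kappa(D)=P(W_j^*(D)>y+t)$, where $t>0$. There is a value of $R$ for
which both $f(R)\leq y$ and $\kappa(R)\geq L^{-2d}E\kappa(R)$. By
\eqref{e:McD} it follows that
$$
P(W_j^*(R)>y+t)=E\kappa(R)\leq L^{2d}e^{-t^2/2\sigma_j^2}.
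$$
The argument leading to \eqref{e:cross}, now with $W_\infty=0$, gives the
first of the bounds
$$
P(Y^*>y+t+1)\leq L^{2d}\sum_{j>K}e^{-t^2/2\sigma_j^2},\qquad
P(Y^*(R)<y-t)\leq\delta+e^{-t^2/2\sigma_K^2},
$$
and the second follows from \eqref{e:McD}. The right hand sides do not
depend on $\bn$. Letting $t\to\infty$, with dominated convergence in
$(x_j)$, and then $\delta\to0$ proves the claim.

Put $m_\bn=EY^*$. By \eqref{e:Wu}, the tails of $Y^*-m_\bn$ decay at
least exponentially, uniformly in $\bn$. Let $\Sigma_\pm$ be the sum of
the $x_j>1$ with $\xi_j=\pm1$. These compound Poisson variables are
independent of each other and of $Y$, and
$P(\Sigma_\pm>x)\sim x^{-\alpha}$. The inequalities
$$
Y^*-m_\bn-\Sigma_-\leq V_\bn\leq Y^*-m_\bn+\Sigma_+
$$
give the first assertion and the upper bound in the second. For the lower
bound let $U$ be the largest $x_j$ with $\xi_j=1$, and let $R$ be the
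corresponding set. If $U>1$, then
$V_\bn\geq U+(Y^*(R)-m_\bn-\Sigma_-)$. The variable in parentheses is
independent of $U$ and uniformly tight, while $P(U>x)\sim x^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Fix $\bt$ for which the limit $W(\bt)$ exists and is nondegenerate, and
note that $M_\bn(\bt)=M_{\lfloor\bn\bt\rfloor}$. By Lemma \ref{l:tail},
any sequence $\bn\to\binfty$ has a subsequence along which
$V_{\lfloor\bn\bt\rfloor}\Rightarrow V$, where $P(V>x)\sim x^{-\alpha}$.
By the convergence of types theorem,
$b_{\lfloor\bn\bt\rfloor}/\hat b_\bn\to\lambda\in(0,\infty)$ along this
subsequence, and $W(\bt)$ has the law of a shift of $\lambda V$. Then
$\lambda^\alpha=\lim_{x\to\infty}x^\alpha P(W(\bt)>x)$, so $\lambda$ does
not depend on the subsequence. Thus $b_{\lfloor\bn\bt\rfloor}/\hat b_\bn$
has a positive finite limit for almost every $\bt$.

Compare points $\bt$ that differ only in the $i$th coordinate. By
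Fubini's theorem there is $s_0>0$ such that
$w_i(\lfloor ns\rfloor)/w_i(\lfloor ns_0\rfloor)$ has a positive finite
limit for almost every $s>0$. Since $w_i(k+1)/w_i(k)\to1$, the
characterization theorem \citep[Theorem 1.4.1]{BGT} shows that $w_i$ is
regularly varying.
\end{proof}

\begin{remark}
Suppose that $(\eta_\bn-\hat a_\bn)/\hat b_\bn\Rightarrow\eta$ in
$\mathcal M$, with $\eta([\0,\bt])$ finite and nondegenerate for
$\bt\in(0,\infty)^d$. The monotone function
$\bt\mapsto E\arctan\eta([\0,\bt])$ is continuous almost everywhere, and
at its points of continuity the normalized $M_\bn(\bt)$ converges in law.
So Theorem \ref{t:converse} applies. By Theorem \ref{t:main} and
convergence of types, the random sup measures $\eta_{\alpha,\bbeta}$,
$\bbeta\in[0,1]^d$, are the only such limits, up to affine maps.
\end{remark}

\section{The size of the centering}\label{sec:center}

Throughout this section $1\leq\alpha<2$, and $a_\bn$ is the centering of
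Theorem \ref{t:main}.

\begin{theorem}\label{t:rate}
{\rm(i)} If $\bbeta=\one$, then $a_\bn/b_\bn\to\infty$. If also
$\alpha>1$, one can take $a_\bn=EM_\bn$.

{\rm(ii)} If $\beta_i=1$ for some $i$, then
$\limsup_{\bn\to\binfty}a_\bn/b_\bn=\infty$.

{\rm(iii)} Suppose that all the chains have the same unbounded slowly
varying wandering rate $w$, and that $\log w(k)/\log k$ is eventually
nonincreasing. Let $\bn=(n,\ldots,n)$ and $\ell=\log n/\log w(n)$. Then
$$
\frac{a_\bn}{b_\bn}\sim
\begin{cases}
\log\ell,&\alpha=1,\\[2pt]
\dfrac\alpha{\alpha-1}\,\ell^{1-1/\alpha},&1<\alpha<2.
\end{cases}
$$
\end{theorem}

\begin{proof}
(i) The first statement follows from \eqref{e:an}, because
$\bar A_\bn^\vep\geq0$ and $h(\vep)\to\infty$. If $\alpha>1$, Lemma
\ref{l:tail} provides uniform integrability, so that
$E(M_\bn-a_\bn)/b_\bn\to E\zeta_\alpha=0$.

(ii) The field $(X_{(\0,\bk'')})$ is again of the form \eqref{e:field},
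and all its wandering rates are slowly varying. By (i), for each fixed
$\bn'$ we have $M_\bn/b_\bn\to\infty$ in probability as
$\bn''\to\binfty$. The same is then true along some sequence
$\bn\to\binfty$, and the claim follows from Theorem \ref{t:main}.

(iii) Slow variation gives $\ell\to\infty$. Let
$s(\ell)=\sum_{j\leq\ell}j^{-1/\alpha}$. By Theorem \ref{t:main} it is
enough to show that $M_\bn/(b_\bn s(\ell))\to1$ in probability. Let
$U_1>U_2>\cdots$ be the $x_j$ with $\xi_j=1$, so that
$U_j\sim j^{-1/\alpha}$ a.s. Put $q=w(n)^{-d}$, and fix $0<\delta<1$.

For the upper bound take $\vep=\ell^{-1/\alpha}$. We have
$$
M_\bn/b_\bn\leq\sum_j(U_j-\vep)^+
+\max_{\0\leq\bk\leq\bn}\sum_j\xi_j\min(x_j,\vep)\one(\bk\in R_j).
$$
At the point $\lambda=(1-\delta)\vep^{-1}\log(1/q)$, the logarithm of the
moment generating function of the last sum is
$$
q\int\bigl[\cosh(\lambda\min(|x|,\vep))-1\bigr]\alpha|x|^{-1-\alpha}dx
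\leq Cq\lambda^2e^{\lambda\vep}\vep^{2-\alpha}
\leq Cq^\delta\log^2(1/q)\,\ell=o(\ell).
$$
By a union bound, with probability tending to $1$ the maximum is at most
$(d\log(n+1)+\ell)/\lambda\sim\ell\vep/(1-\delta)$. Moreover
$\sum_j(U_j-\vep)^++\ell\vep\sim s(\ell)$ a.s. Hence
$M_\bn/b_\bn\leq(1+o_P(1))s(\ell)/(1-\delta)$.

For the lower bound let $m=\lfloor(1-\delta)\ell\rfloor$, and denote the
sets attached to $U_1,\ldots,U_m$ by $\hat R_1,\ldots,\hat R_m$. By the
second moment method, their $i$th factors have a common point with
probability at least $nw(n)^{-m}/(2\sum_{k\leq n}u_k^m)$. The numerator
equals $n^{1-m/\ell}$. For any $\delta'>0$ there is $k_0$ such that
$u_k\leq(1+\delta')/w(k)\leq(1+\delta')k^{-1/\ell}$ for $k_0\leq k\leq n$,
by \eqref{e:SRT} and the monotonicity assumption. Thus
$$
\sum_{k\leq n}u_k^m\leq k_0+\delta^{-1}(1+\delta')^mn^{1-m/\ell},
$$
and the sets $\hat R_j$ have a common point with probability $e^{-o(m)}$.

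Let $N$ be the largest number of the sets $\hat R_j$ that contain one
point. We have just shown that $P(N=m)=e^{-o(m)}$, so \eqref{e:McD} gives
$EN=m-o(m)$. Let $\bk^*$ be the lexicographically first point contained
in $N$ of the sets. By exchangeability $P(\bk^*\in\hat R_j)=EN/m\to1$.
The sets are independent of $(U_j)$, so Markov's inequality gives
$$
\sum_{j\leq m}U_j\one(\bk^*\in\hat R_j)=(1+o_P(1))s(m).
$$
Each of the other terms of \eqref{e:series} is present at $\bk^*$
independently, with probability $q$. If we add to them $U_1,\ldots,U_m$,
each retained independently with probability $q$, we obtain a variable
with the law of $X_\0/b_\bn=o_P(1)$. The added part is $o_P(s(m))$.
Therefore $M_\bn/b_\bn\geq(1-o_P(1))s(m)$. Finally,
$s(m)/s(\ell)\to(1-\delta)^{1-1/\alpha}$, and we let $\delta\to0$.
\end{proof}

\end{document}
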